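# A short direct proof of Sevryuk's theorem on Whitney smooth families of tori in the reversible context 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sevryuk proved the persistence of Whitney smooth families of reducible invariant tori in the reversible context 2 by reducing it to a KAM theorem of Broer, Ciocci, Hanßmann and Vanderbauwhede. We prove his theorem directly and in full, using only linear algebra, Fourier series and Cauchy estimates. The proof solves two semilinear equations on the torus by an iteration that halves the error at each step. It also gives Gevrey regularity of the family.

## 1. The theorem

Let $n,p,s\ge0$, $m\ge1$ and $d=n+m+2p$. Consider the real analytic system $\dot X=V(X,\lambda)$ given by

$$
\begin{aligned}
\dot x&=\omega+\xi(y,z,\lambda)+f(x,y,z,\lambda),\\
\dot y&=\sigma+\eta(y,z,\lambda)+g(x,y,z,\lambda),\\
\dot z&=Q(\omega,\mu)z+\zeta(y,z,\lambda)+h(x,y,z,\lambda).
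\end{aligned}\tag{1}
$$

Here $X=(x,y,z)\in\mathbb T^n\times\mathbb R^m\times\mathbb R^{2p}$, with $(y,z)$ near $0$. The parameter $\lambda=(\omega,\sigma,\mu)\in\mathbb R^{n+m+s}$ is near $(\omega_*,0,0)$. The matrix $Q$ and the terms
$$\xi=O(y,z),\qquad \eta=O_2(y,z),\qquad \zeta=O_2(y,z,\sigma)$$
are fixed, where $O_2$ means vanishing to second order. The terms $f,g,h$ are the perturbation.

Let $R$ be a real involutive matrix with eigenvalues $\pm1$, each of multiplicity $p$, and put $G=(-I_{n+m})\oplus R$. We assume reversibility:
$$QR=-RQ,\qquad V(GX,\lambda)=-GV(X,\lambda).$$

Write $q=(\omega_0,\mu_0)$ and $\lambda_0(q)=(\omega_0,0,\mu_0)$. We assume that the following holds at $q=q_*:=(\omega_*,0)$.

> **(N)** The matrix $Q(q)$ is invertible, and every real matrix anticommuting with $R$ equals $[Q(q),Z]+D_\mu Q(q)\beta$ for some $\beta\in\mathbb R^s$ and some real $Z$ commuting with $R$.

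The second requirement is the definition of a versal unfolding, written out. Multiple eigenvalues and Jordan blocks are allowed.

Condition (N) is open. Fix a closed ball $\Gamma$ centred at $q_*$, small enough that (N) holds on $\Gamma$ and the unperturbed system is defined near
$$\Sigma=\{(x,0,0,\lambda_0(q)):x\in\mathbb T^n,\ q\in\Gamma\}.$$

Let $\varpi(q)$ be the vector of positive imaginary parts of the eigenvalues of $Q(q)$. Given $\tau,\gamma$, let $D$ be the set of $q\in\Gamma$ such that
$$|\langle k,\omega_0\rangle+\langle l,\varpi(q)\rangle|\ge\gamma|k|^{-\tau}\tag{2}$$
for all integer vectors $k\neq0$ and $l$ with $|l|\le2$. We use the $\ell^1$ norm for integer vectors, the maximum norm for other vectors, and operator norms for matrices.

**Theorem** (Sevryuk [1, Theorem 1]). *For every complex neighbourhood $\mathcal C$ of $\Sigma$ there is $\rho>0$ with the following property. For all $\tau>n-1$, $\gamma>0$, $L\in\mathbb N$ and $\varepsilon>0$ there is $\delta>0$ such that, if $f,g,h$ extend holomorphically to $\mathcal C$ and $|f|,|g|,|h|<\delta$ there, then there exist maps*
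$$(a,b,B):\mathbb T^n\times\Gamma\to\mathbb R^n\times\mathbb R^{m+2p}\times\mathfrak{gl}(m+2p,\mathbb R),\qquad \ell:\Gamma\to\mathbb R^{n+m+s}$$
*with these properties.*

1. *They are analytic in $\theta\in\mathbb T^n$ and $C^\infty$ in $(\theta,q)$.*
2. *All partial derivatives of their components of orders $0,\dots,L$ are smaller than $\varepsilon$ in absolute value.*
3. *For each $q\in\Gamma$, the components of $a,b,B$ extend holomorphically to $|\operatorname{Im}\theta|<\rho$ and are smaller than $\varepsilon$ in absolute value there.*
4. *For each $q\in\Gamma$, the change of variables*
$$x=\theta+a(\theta,q),\qquad (y,z)=b(\theta,q)+(I+B(\theta,q))Y$$
*commutes with $G$.*
5. *For each $q\in D$, this change takes (1), at $\lambda=\lambda_0(q)+\ell(q)$, to*
$$\dot\theta=\omega_0+O(Y),\qquad \dot Y=\Omega Y+O_2(Y),\qquad \Omega=0_m\oplus Q(q).$$

In the notation of [1], $\theta=\bar x$, $Y=(\bar y,\bar z)$, $b=(b^0,c^0)$, $B=\left(\begin{smallmatrix}b^1&b^2\\c^1&c^2\end{smallmatrix}\right)$ and $\ell=(u,v,w)$. Theorem 1 of [1] asserts this for some $\mathcal C$. Allowing every $\mathcal C$ is the sharpening stated in a remark there.

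## 2. Previous work and what is new

Sevryuk [2] first obtained analytic families of such tori with fixed frequencies from Moser's modifying terms theory [3]. Moser's theorem was later given a parametrised form by Wagener [4], and a proof by an abstract inverse function theorem, for diagonalisable Floquet matrices, by Massetti [5].

The only earlier proof of the theorem above that I know is the one in [1]. Later work such as [6] uses the theorem as an input. That proof has four stages:

- It makes $\sigma$ a phase variable, with $\dot\sigma=\Lambda y$ and $m^2$ new parameters $\Lambda$.
- It verifies versality for the resulting singular normal matrix.
- It applies the KAM theorem of Broer, Ciocci, Hanßmann and Vanderbauwhede [7], which extends [8]. This supplies the convergence proof and the Whitney smoothness.
- It removes the enlargement by a further small divisor argument.

**What is new is the proof.** Sections 3–6 replace both this reduction and the KAM theorem behind it. They quote no KAM, Nash–Moser or Whitney extension theorem, and no normal forms of matrices. There are three simplifications.

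1. After a rescaling, $x$ and $y$ play the same role. We can therefore reduce the *whole* variational equation to $0_{n+m}\oplus Q$. This gives two semilinear equations on $\mathbb T^n$, and the iteration never composes changes of variables or transforms the vector field.
2. Parameter corrections depend only on averages, so they are bounded by a fixed multiple of the error. Since we only aim to halve the error, their coupling to the other unknowns can be left in the remainder. We solve only equations with constant coefficients.
3. At step $\nu$ every loss is a power of $\nu$, while the error is $O(2^{-\nu})$. This one comparison gives both convergence and smoothness in $q$.

Section 7 deduces Gevrey regularity in $q$, which is expected but not proved in [1] and [6].

Several ideas are borrowed. Adjusting parameters to keep the frequencies fixed is Moser's idea [3]. Solving for an embedding and a Floquet frame belongs to the parameterization method [9, 10, 11]. Linearly convergent KAM schemes are due to Rüssmann [12]; see also Pöschel [13], who treats vector fields on a torus without regularity in the frequency. Obtaining smoothness from shrinking neighbourhoods of the Diophantine set goes back to Chierchia and Gallavotti [14] and Pöschel [15], and its Gevrey refinement to Popov [16].

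## 3. Preparation

A fixed linear change of $z$ makes $R$ diagonal and affects the smallness conditions only by constant factors. We assume this has been done.

### Linear algebra

Put $A=A(q)=0_{n+m}\oplus Q(q)$. We treat two cases together. Each consists of a space $\mathcal X$, an involution $\mathcal G$, and linear maps $\mathcal A,\mathcal B$:

| case | $\mathcal X$ | $\mathcal G\phi$ | $\mathcal A\phi$ | $\mathcal Bc$ |
|---|---|---|---|---|
| vector | $\mathbb R^d$ | $G\phi$ | $A\phi$ | $(c,0)$, for $c\in\mathbb R^{n+m}$ |
| matrix | $\mathbb R^{d\times d}$ | $G\phi G$ | $A\phi-\phi A$ | $D_\mu A(q)c$, for $c\in\mathbb R^s$ |

Let $\mathcal X_\pm$ be the $\pm1$ eigenspaces of $\mathcal G$. In both cases $\mathcal A\mathcal G=-\mathcal G\mathcal A$, and $\mathcal B$ takes values in $\mathcal X_-$.

**Lemma 1.** *In both cases, for $q\in\Gamma$, the map $(\phi,c)\mapsto\mathcal A\phi+\mathcal Bc$, with $\phi\in\mathcal X_+$, is onto $\mathcal X_-$. It has a right inverse $\mathcal S(q)$ that is real analytic near $\Gamma$.*

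*Proof.* Split $\mathbb R^d=\mathbb R^{n+m}\oplus\mathbb R^{2p}$ and let $\psi\in\mathcal X_-$. In the vector case take $c=\psi_1$ and $\phi=(0,Q^{-1}\psi_2)$.

In the matrix case, $G\psi G=-\psi$ means
$$\psi_{11}=0,\qquad \psi_{12}R=\psi_{12},\qquad R\psi_{21}=\psi_{21},\qquad R\psi_{22}R=-\psi_{22}.$$
By (N), write $\psi_{22}=[Q,Z]+D_\mu Q\,c$ with $ZR=RZ$, and take
$$\phi=\begin{pmatrix}0&-\psi_{12}Q^{-1}\\ Q^{-1}\psi_{21}&Z\end{pmatrix}.$$
In both cases $\mathcal A\phi+\mathcal Bc=\psi$, and $\phi\in\mathcal X_+$ because $Q^{-1}R=-RQ^{-1}$.

If $S(q)$ is the matrix of this surjection in fixed real bases, take $\mathcal S=S^{\mathsf T}(SS^{\mathsf T})^{-1}$. ∎

### Rescaling

Let $\mathcal C_0$ be the complex $5\rho$-neighbourhood of $\Sigma$. Choose $\rho$ so small that $\mathcal C_0\subset\mathcal C$ and that $Q,\xi,\eta,\zeta$ and both maps $\mathcal S$ are holomorphic near the closure of $\mathcal C_0$. This choice does not involve $\tau,\gamma,L,\varepsilon$.

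From now on, constants $C$ and the constants in $O(\cdot)$ estimates may depend on the unperturbed system and on $\Gamma,\rho,\tau,\gamma$. They never depend on $\delta$, on the perturbation, or on the step number $\nu$.

Take $\delta\le1$ and substitute $\sqrt\delta\,(y,z,\sigma)$ for $(y,z,\sigma)$. This preserves reversibility. By the orders of vanishing of $\xi,\eta,\zeta$, the new field, still called $V$, is
$$V(X,\lambda)=(\omega,\sigma,Q(\omega,\mu)z)+P(X,\lambda),\qquad |P|\le C\sqrt\delta\ \text{ on }\mathcal C_0.\tag{3}$$
We undo this substitution at the end.

### The two equations

Write $V'=D_XV$ and $\partial=\langle\omega_0,\partial_\theta\rangle$. We seek a triple $U=(K,M,\lambda)$ consisting of an embedding $K(\theta,q)$, a $d\times d$ matrix $M(\theta,q)$ and a parameter $\lambda(q)$. It should be close to
$$U_0=(K_0,I,\lambda_0),\qquad K_0(\theta)=(\theta,0,0),$$
and for $q\in D$ it should annihilate the two errors
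$$E(U)=V(K,\lambda)-\partial K,\qquad F(U)=V'(K,\lambda)M-MA-\partial M.\tag{4}$$
The equation $E=0$ says that the torus is invariant. The equation $F=0$ says that $M$ reduces its variational equation to the constant matrix $A$. By (3) and Cauchy's estimate, $E(U_0)$ and $F(U_0)$ are $O(\sqrt\delta)$.

Call a vector or matrix function $\phi(\theta,q)$ *even* if it is $2\pi$-periodic in $\theta$, real for real arguments, and satisfies $\phi(-\theta,q)=\mathcal G\phi(\theta,q)$. Define *odd* in the same way with $-\mathcal G$. Parities multiply under products, $\partial$ reverses parity, and $A$ is odd.

Call $U$ *symmetric* if $K-K_0$ and $M$ are even and $\lambda$ is real for real $q$. In that case reversibility makes $V(K,\lambda)$ and $V'(K,\lambda)$ odd. Hence $E(U)$ and $F(U)$ are odd.

## 4. The linear equation

Put
$$\kappa_0=d^2(\tau+1),\qquad \kappa=3(\kappa_0+n)+4,\qquad \rho_\nu=(2+1/\nu)\rho.$$
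We may assume $D\ne\emptyset$, since otherwise the zero maps satisfy the theorem. Let $D_\nu$ be the open complex $\nu^{-\kappa}$-neighbourhood of $D$, and set
$$\Delta_\nu=\{|\operatorname{Im}\theta|<\rho_\nu\}\times D_\nu.$$
We only use positive integers $\nu$ with $\nu^{-\kappa}<\rho$. We need two norms, one on the strip and one on the real torus:
$$\|\phi\|_\nu=\sup_{\Delta_\nu}|\phi|,\qquad |\phi|_\nu=\sup_{\mathbb T^n\times D_\nu}|\phi|.$$

**Lemma 2.** *In both cases, for all large $\nu$, the following holds. Let $\psi$ be odd, bounded and holomorphic on $\Delta_\nu$. Then there are holomorphic functions $\phi,r$ on $\Delta_\nu$ and $c$ on $D_\nu$, with $\phi$ even and $c$ real for real $q$, such that*
$$\partial\phi-\mathcal A\phi=\mathcal Bc+\psi-r$$
*and*
$$\|\phi\|_\nu\le C\nu^\kappa\|\psi\|_\nu,\qquad |\phi|_\nu\le C\|\psi\|_\nu,\qquad \|c\|_\nu\le C|\psi|_\nu,\qquad \|r\|_{\nu+1}\le \frac C\nu\|\psi\|_\nu.$$

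*Proof.* For $k\neq0$ put $\mathcal L_k=i\langle k,\omega_0\rangle-\mathcal A$.

First let $q\in D$. The eigenvalues of $\mathcal A$ are eigenvalues of $A$ or differences of two of them. Their imaginary parts are therefore of the form $\langle l,\varpi\rangle$ with $|l|\le2$. By (2), every eigenvalue of $\mathcal L_k$ has modulus at least $\gamma|k|^{-\tau}$. Since $|\mathcal L_k|\le C|k|$ and $\dim\mathcal X\le d^2$, Cramer's rule gives
$$|\mathcal L_k^{-1}|\le C|k|^{\kappa_0}.\tag{5}$$

Moving $q$ by less than $\nu^{-\kappa}$ changes $\mathcal L_k$ by at most $C|k|\nu^{-\kappa}$. For $|k|\le\nu^3$, the product of this bound and the bound (5) is at most $C/\nu$. So, by a Neumann series, for large $\nu$ the estimate (5) holds with twice the constant for all $q\in D_\nu$ and $0<|k|\le\nu^3$.

Define $c$ and the Fourier coefficients of $\phi$ by
$$(\phi_0,c)=-\mathcal S(q)\psi_0,\qquad \phi_k=\mathcal L_k^{-1}\psi_k\quad(0<|k|\le\nu^3),$$
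with all other $\phi_k$ zero. Let $r=\sum_{|k|>\nu^3}\psi_ke^{i\langle k,\theta\rangle}$. The equation holds, and holomorphy and reality are clear. Oddness gives $\psi_{-k}=-\mathcal G\psi_k$, which in particular makes $\mathcal S\psi_0$ well defined. Together with $\mathcal L_{-k}\mathcal G=-\mathcal G\mathcal L_k$, it gives $\phi_{-k}=\mathcal G\phi_k$. So $\phi$ is even.

The bound on $c$ holds because $\psi_0$ is an average over the real torus. Next, $|\psi_k|\le e^{-\rho_\nu|k|}\|\psi\|_\nu$, so
$$|\phi_k|\le C(1+|k|)^{\kappa_0}e^{-\rho_\nu|k|}\|\psi\|_\nu.$$
Summing $O(\nu^{3n})$ terms on the strip gives the bound on $\|\phi\|_\nu$. On the real torus the exponential factor survives, and $\sum_k(1+|k|)^{\kappa_0}e^{-2\rho|k|}<\infty$ gives the bound on $|\phi|_\nu$.

Finally, $\rho_\nu-\rho_{\nu+1}\ge\rho/(2\nu^2)$, so the bound on $r$ follows from
$$\sum_{|k|>\nu^3}e^{-\rho|k|/(2\nu^2)}\le e^{-\rho\nu/4}\sum_k e^{-\rho|k|/(4\nu^2)}\le C\nu^{2n}e^{-\rho\nu/4}\le \frac C\nu.\qquad∎$$

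## 5. Halving the error

Put $N_\nu(U)=\|E(U)\|_\nu+\|F(U)\|_\nu$.

**Lemma 3.** *There are $\nu_0$ and $t_0>0$, independent of $\delta$ and of the perturbation, with the following property. Let $\nu\ge\nu_0$, let $U$ be symmetric and holomorphic on $\Delta_\nu$, and put $N=N_\nu(U)$. Suppose that*
$$t:=\sqrt\delta+\|U-U_0\|_\nu+\nu^{3\kappa}N\le t_0.$$
*Then there is a symmetric holomorphic $U^+$ on $\Delta_\nu$ with*
$$\|U^+-U\|_\nu\le C\nu^{2\kappa}N,\qquad N_{\nu+1}(U^+)\le N/2.$$

*Proof.* Each correction below is $O(t)$, as its estimate shows before it is used. So, for small $t_0$, we have $|M|,|M^{-1}|\le2$, and we evaluate $V$ only at points within distance $Ct\le\rho$ of $(K_0(\theta),\lambda_0(q))$. Such points lie in the $4\rho$-neighbourhood of $\Sigma$. At these points, (3) and Cauchy's estimates bound the first and second derivatives of $V$ by $C$. Since $z=O(t)$ and $\sqrt\delta\le t$, they also give
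$$D_\lambda V\cdot(\alpha,\beta)=(\alpha,0)+O\big(t(|\alpha|+|\beta|)\big),\qquad D_\mu V'\cdot\beta=D_\mu A(q)\beta+O(t|\beta|)\tag{6}$$
for $\alpha\in\mathbb C^{n+m}$ and $\beta\in\mathbb C^s$. Write $E=E(U)$ and $F=F(U)$.

*Correcting the torus.* Apply the vector case of Lemma 2 to $M^{-1}E$. This gives
$$\partial\phi-A\phi=(\alpha,0)+M^{-1}E-r_1,\tag{7}$$
$$\|\phi\|_\nu\le C\nu^\kappa N,\qquad |\phi|_\nu+\|\alpha\|_\nu\le CN.$$
Put $K^+=K+M\phi$, $\tilde\lambda=\lambda+(\alpha,0)$ and $\tilde F=F(K^+,M,\tilde\lambda)$. Then $\tilde F$ is odd, and pointwise
$$\tilde F=F+\big(V'(K^+,\tilde\lambda)-V'(K,\lambda)\big)M=F+O(|\phi|+|\alpha|).$$
Hence
$$\|\tilde F\|_\nu\le C\nu^\kappa N,\qquad |\tilde F|_\nu\le CN.$$

*Correcting the frame.* Apply the matrix case of Lemma 2 to $M^{-1}\tilde F$. This gives
$$\partial\Psi-[A,\Psi]=D_\mu A\,\beta+M^{-1}\tilde F-r_2,\tag{8}$$
$$\|\Psi\|_\nu\le C\nu^{2\kappa}N,\qquad \|\beta\|_\nu\le C|\tilde F|_\nu\le CN.$$
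The essential point is that the bounds on $\alpha$ and $\beta$ contain no power of $\nu$.

For the remainders we use the exponential bound in the last display of the proof of Lemma 2. It gives
$$\|r_1\|_{\nu+1}+\|r_2\|_{\nu+1}\le C\nu^{2n+\kappa}e^{-\rho\nu/4}N\le CN/\nu.$$

Put $M^+=M(I+\Psi)$ and $\lambda^+=\lambda+(\alpha,\beta)$. Then $U^+=(K^+,M^+,\lambda^+)$ is symmetric and holomorphic, and $\|U^+-U\|_\nu\le C\nu^{2\kappa}N$.

*The first new error.* Use Taylor's formula at $(K,\lambda)$, the identity $V'M-\partial M=F+MA$, and then (7):
$$
\begin{aligned}
E(U^+)&=E+F\phi-M(\partial\phi-A\phi)+D_\lambda V\cdot(\alpha,\beta)+O(\nu^{2\kappa}N^2)\\
&=Mr_1+F\phi+\big\{D_\lambda V\cdot(\alpha,\beta)-M(\alpha,0)\big\}+O(\nu^{2\kappa}N^2).
\end{aligned}
$$

*The second new error.* Put $J=V'(K^+,\lambda^+)-V'(K^+,\tilde\lambda)$. By (6), $J=D_\mu A\,\beta+O(t|\beta|)$. Expanding (4) and using (8) gives the exact identities
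$$
\begin{aligned}
F(U^+)&=\tilde F(I+\Psi)-M(\partial\Psi-[A,\Psi])+JM^+\\
&=Mr_2+\tilde F\Psi+\big\{JM^+-M\,D_\mu A\,\beta\big\}.
\end{aligned}
$$

Both expressions in braces are $O(tN)$, by (6) and because $M,M^+=I+O(t)$ and $\alpha,\beta=O(N)$. The terms $F\phi$ and $\tilde F\Psi$ and the Taylor remainder are $O(\nu^{3\kappa}N^2)$, hence also $O(tN)$. Therefore
$$N_{\nu+1}(U^+)\le C(\nu^{-1}+t)N.$$
Choose $\nu_0$ large and $t_0$ small enough that $C(\nu_0^{-1}+t_0)\le\frac12$. ∎

## 6. Proof of the theorem

### Iteration

Fix $\nu_0$ and $t_0$ as in Lemma 3. Start with $U_{\nu_0}=U_0$, for which $N_{\nu_0}\le C\sqrt\delta$, and put $U_{\nu+1}=U_\nu^+$. As long as Lemma 3 applies,
$$N_\nu(U_\nu)\le C\sqrt\delta\,2^{\nu_0-\nu},\qquad \|U_{\nu+1}-U_\nu\|_\nu\le C\sqrt\delta\,\nu^{2\kappa}2^{\nu_0-\nu}.\tag{9}$$
So the quantity $t$ for the next step is at most
$$C\sqrt\delta\sum_{j\ge\nu_0}j^{3\kappa}2^{\nu_0-j}.$$
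This bound does not depend on the step and is less than $t_0$ for small $\delta$. By induction, (9) holds for all $\nu\ge\nu_0$.

### Smoothness

Fix a smooth bump function of integral one supported in the open unit ball of $\mathbb R^{n+s}$. Rescale it to radius $\nu^{-\kappa}/4$, keeping its integral, and convolve it with the indicator function of the real $\nu^{-\kappa}/4$-neighbourhood of $D$. The result $\chi_\nu$ equals $1$ on $D$ and is supported within distance $\nu^{-\kappa}/2$ of $D$. Its derivatives of order $j$ are bounded by $C_j\nu^{\kappa j}$.

For $|\operatorname{Im}\theta|<2\rho$ and real $q$, define
$$U=(K,M,\lambda)=U_0+\sum_{\nu\ge\nu_0}\chi_\nu(q)\,(U_{\nu+1}-U_\nu),$$
where each term is extended by zero outside $D_\nu$.

Around each point of $\operatorname{supp}\chi_\nu$, the complex polydisc of radius $\nu^{-\kappa}/2$ lies in $D_\nu$. Cauchy's estimates, Leibniz's rule and (9) therefore bound the series of $j$-th derivatives in $q$ term by term:
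$$|D_q^j(U-U_0)|\le C_j\sqrt\delta\sum_\nu\nu^{\kappa(j+2)}2^{-\nu}<\infty\qquad(j\ge0).\tag{10}$$

Thus $U$ is symmetric, holomorphic in $\theta$, and smooth in $(\theta,q)$. By Cauchy's estimates in $\theta$, each derivative of $U-U_0$, of any fixed order $\ge0$, is $O(\sqrt\delta)$ on $|\operatorname{Im}\theta|\le\rho$.

For $q\in D$ the series telescopes, so $U_\nu\to U$ uniformly on $|\operatorname{Im}\theta|<2\rho$. The $\theta$-derivatives then converge locally uniformly, and (9) gives
$$E(U)=0,\qquad F(U)=0\qquad(q\in D).\tag{11}$$

### The change of variables

It remains to remove from the last $m+2p$ columns of $M$ their components along the torus. Let $\iota:\mathbb R^{m+2p}\to\mathbb R^d$ be the inclusion $Y\mapsto(0,Y)$, and let $K_\theta$ be the Jacobian of $K$ in $\theta$.

The square matrix $H=(K_\theta\mid\iota)$ is $I+O(\sqrt\delta)$ on $|\operatorname{Im}\theta|\le\rho$, hence invertible. So we can define $a,b,\ell,T,B$, for all $q\in\Gamma$, by
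$$K=(\theta+a,\,b),\qquad \lambda=\lambda_0+\ell,\qquad H^{-1}M\iota=\begin{pmatrix}T\\ I+B\end{pmatrix}.$$
The maps $a,b,B,\ell$ are smooth and are holomorphic in $\theta$. They and each of their derivatives are $O(\sqrt\delta)$ on $|\operatorname{Im}\theta|\le\rho$. Decreasing $\delta$ according to $L$ and $\varepsilon$ gives properties 1–3.

The change of variables in the theorem is
$$\Phi(\theta,Y)=K(\theta)+W(\theta)Y,\qquad W=\iota(I+B)=M\iota-K_\theta T.$$
It is a diffeomorphism because $D_\theta a$ and $B$ are small.

Write $G=(-I_n)\oplus G_1$. Since $K_\theta(-\theta)=-GK_\theta(\theta)$ and $G\iota=\iota G_1$, the matrix $H$ is even, and so is $H^{-1}M$. Its lower right block is $I+B$, so $B(-\theta)=G_1B(\theta)G_1$. Hence $\Phi(-\theta,G_1Y)=G\Phi(\theta,Y)$. This is property 4.

Now let $q\in D$ and write $V'=V'(K,\lambda)$. Differentiate the first equation of (11) in $\theta$, and multiply the second by $\iota$, using $A\iota=\iota\Omega$:
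$$V'K_\theta=\partial K_\theta,\qquad V'M\iota=\partial(M\iota)+M\iota\,\Omega.$$
Substituting $W=M\iota-K_\theta T$ gives
$$V'W-\partial W-W\Omega=K_\theta(\partial T+T\Omega).$$
Together with $V(K,\lambda)=\partial K$, this yields
$$V(\Phi,\lambda)-D\Phi\begin{pmatrix}\omega_0\\ \Omega Y\end{pmatrix}=K_\theta(\partial T+T\Omega)Y+O_2(Y).$$
Since $D\Phi=(K_\theta\mid W)+O(Y)$, we conclude that
$$(D\Phi)^{-1}V(\Phi,\lambda)=\begin{pmatrix}\omega_0+(\partial T+T\Omega)Y\\ \Omega Y\end{pmatrix}+O_2(Y).$$
This is property 5.

Finally, undo the rescaling of Section 3, both in $(y,z,\sigma)$ and in $Y$. This multiplies $b$ and the $\sigma$-component of $\ell$ by $\sqrt\delta\le1$. It leaves $a$, $B$, the other components of $\ell$, and the form of the equations in property 5 unchanged. So properties 1–5 hold for the original system. ∎

## 7. Gevrey regularity

**Corollary.** *The maps $a,b,B,\ell$ can be chosen of Gevrey class $\kappa+2$ in $q$, uniformly on $|\operatorname{Im}\theta|<\rho$. That is, their $q$-derivatives of order $j$ are bounded by $C^{j+1}(j!)^{\kappa+2}$.*

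*Proof.* Take the bump function of Gevrey class $2$. Then the constants in (10) satisfy $C_j\le C^{j+1}(j!)^2$. Moreover,
$$\nu^{\kappa j}2^{-\nu/2}=\big(\nu^j2^{-\nu/(2\kappa)}\big)^\kappa\le C^j(j!)^\kappa .$$
So (10) gives the stated bound for $U-U_0$ on $|\operatorname{Im}\theta|<2\rho$. Cauchy's estimate gives it for $H$ on $|\operatorname{Im}\theta|<\rho$. Gevrey classes are closed under products and under inversion of matrices close to $I$, so it holds for $B$ as well. ∎

No attempt has been made to optimise the Gevrey exponent.

## References

1. M. B. Sevryuk, *Whitney smooth families of invariant tori within the reversible context 2 of KAM theory*, arXiv:1605.02586 (2016).
2. M. B. Sevryuk, *KAM theory for lower dimensional tori within the reversible context 2*, Mosc. Math. J. 12 (2012); arXiv:1108.5975.
3. J. Moser, *Convergent series expansions for quasi-periodic motions*, Math. Ann. 169 (1967).
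4. F. Wagener, *A parametrised version of Moser's modifying terms theorem*, Discrete Contin. Dyn. Syst. Ser. S 3 (2010).
5. J. E. Massetti, *Normal forms for perturbations of systems possessing a Diophantine invariant torus*, arXiv:1511.02733.
6. M. B. Sevryuk, *Partial preservation of frequencies and Floquet exponents of invariant tori in the reversible KAM context 2*, arXiv:1709.02333.
7. H. W. Broer, M.-C. Ciocci, H. Hanßmann, A. Vanderbauwhede, *Quasi-periodic stability of normally resonant tori*, Physica D 238 (2009).
8. H. W. Broer, J. Hoo, V. Naudot, *Normal linear stability of quasi-periodic tori*, J. Differential Equations 232 (2007).
9. R. de la Llave, A. González, À. Jorba, J. Villanueva, *KAM theory without action-angle variables*, Nonlinearity 18 (2005).
10. À. Jorba, E. Olmedo, *On the computation of reducible invariant tori on a parallel computer*, SIAM J. Appl. Dyn. Syst. 8 (2009).
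11. C. Caracciolo, J.-Ll. Figueras, A. Haro, *A parametrization algorithm to compute lower dimensional elliptic tori in Hamiltonian systems*, arXiv:2405.06432.
12. H. Rüssmann, *KAM iteration with nearly infinitely small steps in dynamical systems of polynomial character*, Discrete Contin. Dyn. Syst. Ser. S 3 (2010).
13. J. Pöschel, *KAM à la R*, Regul. Chaotic Dyn. 16 (2011); arXiv:0909.1015.
14. L. Chierchia, G. Gallavotti, *Smooth prime integrals for quasi-integrable Hamiltonian systems*, Nuovo Cimento B 67 (1982).
15. J. Pöschel, *Integrability of Hamiltonian systems on Cantor sets*, Comm. Pure Appl. Math. 35 (1982).
16. G. Popov, *Invariant tori, effective stability, and quasimodes with exponentially small error terms I*, Ann. Henri Poincaré 1 (2000).
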